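# Ergodic properties of two coupled Pomeau–Manneville maps: the recurrence exponent is not doubled

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two identical Pomeau–Manneville maps with intermittency parameter $1<z<2$ and a small linear diffusive coupling. We prove that the system has a unique absolutely continuous invariant probability, and that this measure is exact. Simulations had suggested Poincaré recurrences with exponent $2\beta$, where $\beta=1/(z-1)$. We show that the true tail is $n^{-\beta}(\log n\cdot\log\log n\cdot\log\log\log n\cdots)^{1-\beta}$, up to a factor that grows more slowly than every iterated logarithm. With the same precision we determine the mass near the fixed point, the speed of convergence to equilibrium, and the lower large deviations of the finite-time Lyapunov exponent. The last are polynomial rather than stretched exponential. The cause is a cascade of laminar phases, each synchronizing the two maps well enough to prepare a much longer one.

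**Keywords:** Intermittency; coupled maps; Poincaré recurrences; synchronization; finite-time Lyapunov exponents.

## 1. Introduction

A single indifferent fixed point is enough to turn the exponential laws of a chaotic system into power laws. For the Pomeau–Manneville (PM) map [1] this is well understood: with $\beta=1/(z-1)$, recurrence times have tail $n^{-\beta}$ and correlations decay like $n^{1-\beta}$ [2,3]. Much less is known in higher dimension. There are results for expanding maps with a neutral point [4,5], for skew products with a neutral circle [6], and for infinitely many intermittent maps coupled through their mean field [7]. Two-site lattices of uniformly expanding maps are treated in [8,9]. These works do not cover two diffusively coupled PM maps, a system that is not a skew product and has a contracting direction at its marginal fixed point.

That system was explored numerically by Sala, Manchein and Artuso [10]. Their data indicated ergodicity, a density without singularity at the fixed point, a doubled exponent $2\beta$ for both escape and recurrence times, and stretched exponential deviations of finite-time Lyapunov exponents. They left open the disagreement between the last two findings.

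Here we settle these questions for small coupling. Ergodicity and the doubled escape exponent hold. The other three laws fail asymptotically, and we find their replacements.

The mechanism can be described informally. A laminar phase of length $n$ requires both coordinates to be reinjected within $n^{-\beta}$ of zero. This costs $n^{-2\beta}$ if they are independent, but only $n^{-\beta}$ if they already agree to that accuracy. An earlier laminar phase of length about $\log n$ creates such an agreement, which lasts about $\log n$ steps. The rate $T(n)$ of long phases should thus be comparable to $n^{-\beta}\log n\;T(\log n)$, and iteration produces all the iterated logarithms. Logarithmic factors are known to occur when they are built into the local form of a map [11]. Here they are generated by the coupling.

The proofs adapt several known ideas: the use of convexity by Lasota and Yorke [12], growth lemmas for curves [13], truncation of heavy-tailed sums [14], hyperbolic times [15], coupling [2,16], and the passage from correlations to large deviations [17]. Viewing the logarithmic distance from the diagonal as a random walk goes back to [18].

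Section 2 introduces the model. Section 3 states and proves the theorem, and Section 4 compares it with the simulations.

## 2. General setting

Throughout, $1<z<2$, $\alpha=z-1$, $\beta=1/\alpha$, and the coupling $\varepsilon>0$ is small in terms of $z$. Positive constants $c,C$ may depend on $z$, $\varepsilon$ and on fixed observables or sets. Constants $C_z$ depend only on $z$. Distances are taken in the maximum norm.

### 2.1. The single map

Let $f(x)=x+x^z-\chi(x)$ on $[0,1]$, where $\chi$ is the indicator of $[\xi,1]$ and $\xi+\xi^z=1$, so that $1/2<\xi<0.62$. Both branches are increasing and convex. Moreover $f'(x)=1+zx^\alpha\in[1,3]$, $f'\ge2$ on $[\xi,1]$, and $f(x)\le xf'(x)$. The increasing homeomorphism $\kappa(x)=\sum_{n\ge0}2^{-n-1}\chi(f^nx)$ conjugates $f$ to the doubling map.

Let $g_0,g_1$ be the inverse branches on $[0,1]$, and $g_w$ their composition along a binary word $w$. We shall need the familiar bound

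$$\sum_{|w|=j}g_w'(1)\ge c\qquad(j\ge0).\tag{1}$$

To see it, note that $\rho_j=\sum_{|w|=j}g_w'$ is a nonincreasing probability density, so $\rho_j(\xi)\le2$. By induction, $\int_0^x\rho_j\le2\sum_{i\ge0}g_0^i(x)$. Since $g_0^i(1)=O(i^{-\beta})$, this is at most $1/2$ at $x=g_0^b(1)$ for some fixed $b$. Hence $\rho_j(x)\ge1/2$ and $\rho_{j+b}(1)\ge3^{-b}/2$.

### 2.2. Coupling scheme

For $p=(x,y)$ in $S=[0,1]^2$, the map of [10] is

$$F(p)=(f(\bar x),f(\bar y)),\qquad \bar x=x+\varepsilon(y-x),\quad \bar y=y-\varepsilon(y-x).$$

Write $p_n=(x_n,y_n)=F^np$, $u=x+y$ and $u_n=u(p_n)$. Then $\bar x+\bar y=u$ and $\min(\bar x,\bar y)\ge\varepsilon u$.

The lines $\bar x=\xi$ and $\bar y=\xi$ are the *cuts*, and $d(p)=\min(|\bar x-\xi|,|\bar y-\xi|)$. They divide $S$ into the sets $S_{ab}=\{\chi(\bar x)=a,\ \chi(\bar y)=b\}$. An *$n$-cylinder* consists of the points sharing the first $n$ symbols of their itinerary. Reinjection near the origin occurs from

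$$I(r)=\{p\notin S_{00}:\ u(Fp)\le r\}\subset\{d\le r\}.$$

The Jacobian $(1-2\varepsilon)f'(\bar x)f'(\bar y)$ is at most $9$, and its logarithm is $\alpha$-Hölder on $S$. The transfer operator $\mathcal L$ for Lebesgue measure satisfies $\mathcal L1\le5$.

#### 2.2.1. Linear stability

The eigenvalues at the origin are $1$ and $1-2\varepsilon$, but contraction is confined to a small region. Set

$$\eta=(1-\alpha)^2/2,\qquad u_*=\varepsilon^{1-\alpha},$$

and call $\{u\le u_*\}$ the *corner*. Replacing $x^z$ by $x|x|^\alpha$ extends each branch of $F$ to a diffeomorphism $F_{ab}$ of the plane. Every chord of $x+x|x|^\alpha$ with an endpoint at $\bar x\ge0$ has slope at least $1+\bar x^\alpha/2$. Therefore, for $p\in S$ and $q\in\mathbb R^2$,

$$|p-q|\le\frac{|F_{ab}p-F_{ab}q|}{(1-2\varepsilon)\left(1+\frac12\min(\bar x,\bar y)^\alpha\right)}.\tag{2}$$

The coefficient on the right is always at most $e^{3\varepsilon}$. It is at most $e^{-9\varepsilon}$ when $p$ is outside the corner, because $(\varepsilon u_*)^\alpha=\varepsilon^{1-2\eta}$.

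## 3. Analytical results

Define $\Pi(t)=1$ for $t\le1$ and $\Pi(t)=t\,\Pi(\log t)$ for $t>1$. Thus

$$\Pi(t)=t\cdot\log t\cdot\log\log t\cdots,$$

where only factors larger than one are kept. Their number is $\log^*t$. The derivative of $\log\Pi$ with respect to $\log t$ lies in $[1,2]$, so

$$a\,\Pi(t)\le\Pi(at)\le a^2\,\Pi(t)\qquad(a,t\ge1).\tag{3}$$

We write $a_n\lessapprox b_n$ if $a_n\le e^{C\log^*n}b_n$ for all large $n$, and $a_n\approx b_n$ if this holds both ways. The factor $e^{C\log^*n}$ grows more slowly than any fixed iterate of the logarithm.

**Theorem.** *For each $1<z<2$ there is $\varepsilon_0>0$ such that the following holds for all $0<\varepsilon<\varepsilon_0$.*

*(a) $F$ has a unique absolutely continuous invariant probability $\mu$. Its density $h$ is bounded below by a positive constant, and $\mathcal L^n\varphi\to h\int\varphi$ in $L^1$ for all $\varphi\in L^1$. In particular $\mu$ is exact.*

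*(b) $\mu\{x+y\le1/n\}\approx n^{z-2}\,\Pi(\log n)^{1-\beta}$. In particular $h$ and its marginals are unbounded near the origin.*

*(c) Let $R\subset S$ be measurable, with nonempty interior and with closure not containing the origin. Let $\tau=\min\{k\ge1:p_k\in R\}$. Then*
$$P_{rec}(n):=\mu(\tau>n\mid R)\approx n^{-\beta}\,\Pi(\log n)^{1-\beta}.$$

*(d) $\|\mathcal L^n1-h\|_1\approx\Pi(n)^{1-\beta}$. Correlations between a Hölder observable at time $0$ and a bounded one at time $n$ are $\lessapprox\Pi(n)^{1-\beta}$ in absolute value.*

*(e) Let $\lambda_\infty>0$ be the largest Lyapunov exponent of $\mu$. For $0<\tilde\lambda<\lambda_\infty$,*
$$\mu\{n^{-1}\log\|DF^n\|\le\tilde\lambda\}\approx\Pi(n)^{1-\beta}.$$

By (a), $P_{rec}$ is the limiting distribution of recurrence times along Lebesgue almost every orbit. This is the quantity sampled in [10].

### 3.1. A preliminary step: Escape from the origin

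Let $\ell(p)=\min\{n\ge0:p_n\notin S_{00}\}$.

**Lemma 1.** *For $p\ne0$ and $i<\ell(p)$ we have $\alpha/8\le u_i^{-\alpha}-u_{i+1}^{-\alpha}\le\alpha$. Moreover,*
$$\beta(u^{-\alpha}-2)\le\ell\le8\beta u^{-\alpha},\qquad |x_n-y_n|\le Ce^{-\varepsilon n}\ \ (n\le\ell),\qquad \prod_{i<\ell}f'(\max(\bar x_i,\bar y_i))\le Cu^{-z}.$$

*Proof.* On $S_{00}$ we have $u+u^z/2\le u_1\le u+u^z$, which gives the first claim. The bounds on $\ell$ follow, since $\{u<1/2\}\subset S_{00}$.

The difference $|x_i-y_i|$ is multiplied by at most $1-\varepsilon$ when $zu_i^\alpha\le\varepsilon$. This condition fails for a bounded number of $i<\ell$, and then the multiplier is at most $3$.

Finally, with $a=\min(\bar x_i,\bar y_i)$ we have $f'(a)\le(1+a^\alpha)^z\le(u_{i+1}/u_i)^z$. Replacing the minimum by the maximum costs a factor at most $1+2|x_i-y_i|^\alpha$, and the product of these factors is bounded. ∎

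The points that survive $n$ steps in a small square at the origin therefore have area comparable to $n^{-2\beta}$. This confirms the escape law of [10], where initial conditions are uniformly distributed.

### 3.2. Ergodicity 1: Growth of convex curves

A *curve* is a $C^1$ map $\gamma:[a,b)\to S$ with convex components satisfying $\dot x,\dot y>0$ and $\varepsilon/3\le\dot x/\dot y\le3/\varepsilon$. It carries the image of the parameter measure $dt$, of *mass* $|\gamma|=b-a$. The cuts divide it into at most three pieces, whose images under $F$, with the same parameter, are its *children*. Children are again curves, because the coupling has positive coefficients and the branches of $f$ are convex and increasing.

Fix $\delta=\delta(z)$ by $(5\delta)^{\eta/4}=1/12$, assume $\varepsilon\le\delta^2$, and put $\zeta(x)=\max\{\delta,x(1-x)\}$. Along a curve define

$$v=\dot u^{1-2\eta}(\dot x\dot y)^\eta,\qquad \Psi=\frac{(\zeta(x)\zeta(y))^{\eta/4}}{v},\qquad\Theta=\max\Big(\frac x{\dot x},\frac y{\dot y}\Big).$$

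The slope condition shows that $\Theta$ is comparable to $u/\dot u$, and that

$$\delta/\dot u\le\Psi\le(12/\varepsilon)^\eta/\dot u.\tag{4}$$

Denote values after one iteration by a subscript $+$. We claim that

$$\Theta_+\le\Theta,\qquad\Psi_+\le(1-cu^\alpha)\Psi,\qquad \Psi_+\le\Psi/12\ \text{ if }d\le\delta/3.\tag{5}$$

The first inequality holds because averaging does not increase $\Theta$ and $f(x)\le xf'(x)$.

The coupling preserves $\dot u$ and does not decrease $\dot x\dot y$, so $v_+\ge(f'(\bar x)f'(\bar y))^\eta v$. Next, $\zeta(f(x))\le f'(x)^2\zeta(x)$. On the left branch this follows from $x\le f(x)\le xf'(x)$, and on the right branch from $f(x)\le x$, $1-f(x)\le3(1-x)$ and $f'\ge2$. Also $\zeta(\bar x)\le f'(\bar x)\zeta(x)$. This is trivial if $\bar x\le\delta$, and otherwise $\zeta(\bar x)/\zeta(x)\le1+\varepsilon/\delta\le f'(\bar x)$. Together these give $\Psi_+\le(f'(\bar x)f'(\bar y))^{-\eta/4}\Psi$, and hence the second inequality.

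If, say, $|\bar x-\xi|\le\delta/3$, then $\zeta(f(\bar x))=\delta$ and $\zeta(x)\ge1/5$. This gives the third.

For $\alpha<s<1$ put $\Phi_s=\min\{\Psi,K\Psi^{1-s}\Theta^s\}$, with $K$ so large that $\Phi_s=\Psi$ wherever $u\ge1/4$. Then $\Phi_s$ is comparable to $u^s/\dot u$, and $(\Phi_s)_+\le(1-cu^\alpha)\Phi_s$.

Write $u(\gamma)$ and $\Phi_s(\gamma)$ for the values at the left end of $\gamma$. Call $\gamma$ *critical* if $d\le\delta/3$ there. Put $E(\gamma)=\Psi(a)=\Phi_s(\gamma)$ if $\gamma$ is critical and $E(\gamma)=0$ otherwise. Finally, let

$$D=6\delta^{-1}(12/\varepsilon)^\eta,\qquad\Lambda(\gamma)=2E(\gamma)+D|\gamma|.$$

**Lemma 2.** *At points of $\gamma$ with $d\le\delta/6$ we have $\Psi\le\Lambda(\gamma)$. For $r\le\delta/6$,*
$$|\gamma\cap I(r)|\le\frac{2r}{\delta}\Lambda(\gamma),\qquad|\gamma\cap\{d\le r\}|\le\frac{4r}{\varepsilon\delta}\Lambda(\gamma).\tag{6}$$
*The children $\gamma'$ of $\gamma$ satisfy*
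$$\sum_{\gamma'}\Phi_s(\gamma')\le(1-cu(\gamma)^\alpha)\Phi_s(\gamma)-\tfrac12E(\gamma)+D|\gamma|.\tag{7}$$
*The last term can be omitted if $u$ varies by at most $\delta/6$ on $\gamma$.*

*Proof.* Let $d(\gamma(t))\le\delta/6$. If $u(t)-u(a)\le\delta/6$, then $\gamma$ is critical. Between $a$ and $t$ each $\zeta$ at most doubles and $v$ does not decrease, so $\Psi(t)\le2E(\gamma)$. Otherwise convexity gives $\dot u(t)\ge\delta/(6|\gamma|)$, and $\Psi(t)\le D|\gamma|$ by (4).

Each set in (6) consists of at most two parameter intervals, on which $1/\dot u\le\Lambda(\gamma)/\delta$. In the first case $u$ varies by at most $r$ on each interval. In the second, $\bar x$ or $\bar y$ varies by at most $2r$, with speed at least $\varepsilon\dot u$. This proves (6).

At most two children start at images of new cut points, and by (5) each contributes at most $\Lambda(\gamma)/12$. The first child contributes at most $(1-cu(\gamma)^\alpha)\Phi_s(\gamma)$, and at most $E(\gamma)/12$ if $\gamma$ is critical. In the critical case the total is at most $\frac5{12}E(\gamma)+D|\gamma|$. This proves (7). The term $D|\gamma|$ arose only from the case $u(t)-u(a)>\delta/6$. ∎

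A *family* is a collection of curves weighted by a measure. It evolves by replacing each curve with its children. Let $m$ be its total mass, which is conserved, and let $Z_s(n)$ and $E(n)$ be the weighted totals of $\Phi_s$ and $E$ at time $n$. From now on fix $\alpha<s<s'<1$ with $(s'-s)\beta>\beta-3/2$.

**Lemma 3.** *Every family satisfies $Z_s(n)\le C(Z_s(0)+m)$. If $Z_s(0)+m\le C_1$, then, with $C$ depending on $C_1$,*
$$\frac1k\sum_{j=k}^{2k-1}E(j)\le C\big(m+k^{1/2-\beta}\big).\tag{8}$$

*Proof.* Take $r\le\delta/6$ and follow backwards the left ends that have $u\le r$ at time $n$. As long as such a point lies in $S_{00}$, it is the left end of the ancestor. Those that stay in $S_{00}$ back to time $0$ contribute at most $Z_s(0)$ to $Z_s(n)$.

Any other was last outside $S_{00}$ at some time $n-k$. By Lemma 1 it then lay in $I(\min\{r,Ck^{-\beta}\})$. By Lemma 2 it contributes at most $C\min\{r,k^{-\beta}\}^s\Lambda(\gamma)$, where $\gamma$ is its ancestor at that time. Each ancestor gives at most two such points.

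Since $s\beta>1$ and $E\le Z_s$, we can fix $r$ so small that all these left ends together contribute at most $Z_s(0)+\frac12(Z^*+m)$, where $Z^*=\max_{j\le n}Z_s(j)$. Then (7) gives
$$Z_s(n+1)\le(1-cr^\alpha/2)Z^*+C(Z_s(0)+m),$$
and the first claim follows by induction.

For (8), use $\Phi_{s'}\le Cu^{s'-s}\Phi_s$ and separate the left ends with $u^\alpha<a$, where $0<a<1$. By (7),
$$Z_{s'}(j+1)\le(1-ca)Z_{s'}(j)+Ca^{1+(s'-s)\beta}+Dm.$$
Taking $a=k^{-1}\log^2k$ yields $Z_{s'}(k)\le Ck^{3/2-\beta}+Dkm$. Now sum (7), with $s'$ in place of $s$, over $k\le j<2k$. ∎

The segments parallel to the diagonal form a family representing Lebesgue measure, with $m=1$ and $Z_s(0)<\infty$. We call it the *Lebesgue family*. By (6) and Lemma 3, $\mathrm{Leb}\{d(p_n)\le r\}\le Cr$ for all $n$ and $r$. In particular,

$$H(t)=\sup\{r^{-1}\,\mathrm{Leb}(p_n\in I(r)):\ n\ge0,\ 0<r\le e^{-t}\}$$

is bounded and nonincreasing. The estimates below are expressed through

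$$B(N)=N^{1-\beta}H(\log N)+N^{1/2-\beta},$$

which satisfies $B(2N)\le2^{1-\beta}B(N)$. We determine $H$ in Section 3.6.

### 3.3. Ergodicity 2: Regular cylinders

We charge an orbit for entering the corner and for approaching the cuts. For $k\ge1$ let

$$I_k=I\big(\min\{u_*,(8\beta/k)^\beta\}\big),\qquad J_k=\{d\le\varepsilon^3e^{-\varepsilon k}\}.$$

For $i\ge0$ put $\omega_i=\sum_k(1_{I_k}+1_{J_k})(p_i)$. The initial charge is

$$\omega_{-1}=\ell(p)+\#\{k\ge1:\operatorname{dist}(p,\partial S)\le\varepsilon^3e^{-\varepsilon k}\}.$$

By Lemma 1, a sojourn in the corner beginning at time $i+1$ lasts at most $\omega_i$ steps.

**Lemma 4.** *For $n\ge-1$ and $N\ge1$, $\ \mathrm{Leb}\{\omega_n+\dots+\omega_{n+N-1}>N/20\}\le CB(N)$.*

*Proof.* We may take $N$ large. Put $\theta=100\beta N^{-1}\log N$, $b=\frac14\min(1,\beta-1)$ and $c_1=b/(200\beta)$.

Discard the orbits with $\omega_{-1}>N/50$. Discard also those that, in the given time window, visit some $I_k$ with $k>c_1N$ or some $J_k$ with $k>\sqrt N$. The discarded measure is at most
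$$CN^{-2\beta}+CN^{1-\beta}H(\log N)+CNe^{-\varepsilon\sqrt N}\le CB(N).$$
Let $\hat\omega_i$ be the charge computed from the remaining $I_k$ and $J_k$. It suffices to show, for $n\ge0$, that $\sum_{i=n}^{n+N-1}\hat\omega_i>N/50$ has measure $O(N^{-\beta})$.

Both sequences of sets are nested. Hence, with $w_k=2\theta e^{2\theta k}$,
$$e^{\theta\hat\omega}\le1+\sum_{k\le c_1N}w_k1_{I_k}+\sum_{k\le\sqrt N}w_k1_{J_k}.$$
Start from the Lebesgue family at time $n$ and modify its evolution. At each step keep all children, and add with relative weight $w_k$ the children of the restrictions to each of these $I_k$ and $J_k$. After $N$ steps the mass is at least $\int\exp(\theta\sum\hat\omega_i)$.

We estimate one step. We have $w_k\le4\theta$ for $k\le\sqrt N$, and $w_k\le2\theta N^b$ for $k\le c_1N$. By (6), the added mass is at most
$$C_z\theta\big(u_*^{1-\alpha}+\varepsilon+N^{b+(1-\beta)/2}\big)(2E+Dm)\le\theta\sigma(2E+Dm),\qquad\sigma=C_z\varepsilon^{2\eta}.$$
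By Lemma 2, the children of $\gamma\cap I_k$ have total $\Phi_s$ at most $Ck^{-s\beta}\Lambda(\gamma)$, and those of $\gamma\cap J_k$ at most $C\Lambda(\gamma)$. The addition to $Z_s$ is thus at most $C\theta(N^b+\sqrt N)(2E+Dm)\le\frac18(2E+Dm)$. With (7) we obtain
$$m_+\le m+\theta\sigma(2E+Dm),\qquad (Z_s)_+\le Z_s-\tfrac14E+2Dm.$$

Consequently $m+8\theta\sigma Z_s$ grows by a factor at most $1+17\theta\sigma D$ per step. Since $\sigma D\le C_z\varepsilon^\eta$, we may assume $17\sigma D\le1/100$. Then $\int\exp(\theta\sum\hat\omega_i)\le Ce^{\theta N/100}$, and Markov's inequality gives the bound $Ce^{-\theta N/100}=CN^{-\beta}$. ∎

For $n\ge0$, let $L_n(p)$ be the least $L\ge0$ such that

$$\omega_{n-j}+\dots+\omega_{n-1}\le L+j/2\qquad(1\le j\le n+1).\tag{9}$$

**Lemma 5.** *For all $n$, $\ \mathrm{Leb}\{L_n>N\}\le CB(N)$. For $N\ge40$, outside a set of measure $CB(N/40)$, at most $N/5$ of the times $i\in(n,n+N]$ have $L_i>0$.*

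*Proof.* If (9) fails for $L=N$ and some $j$, take the least $i\ge0$ with $2^iN\ge j$. Then the window of length $2^iN$ starting at $\max(n-2^iN,-1)$ has charge greater than $2^iN/4$. Summing Lemma 4 over $i$ proves the first claim.

We have the queueing recursion $L_{i+1}=\max(0,L_i+\omega_i-1/2)$. It shows that the number of $i\in(n,n+N]$ with $L_i>0$ is at most $2(L_n+\omega_n+\dots+\omega_{n+N-1})$. Apply the first claim and Lemma 4. ∎

Call an $n$-cylinder *$L$-regular* if it contains a point with $L_n\le L$. One such point controls the whole cylinder.

**Lemma 6.** *Let $Q$ be an $L$-regular $n$-cylinder. Then $\operatorname{diam}F^{n-j}Q\le2e^{L+1-3\varepsilon j}$ for $0\le j\le n$, the set $F^nQ$ contains a ball of radius $\varepsilon^3e^{-2L-3}$, and*
$$\mathcal L^n1_Q\le e^{C(L+1)}\,\mathrm{Leb}(Q).\tag{10}$$
*If $L=0$, then $|q_{n-j}-\tilde q_{n-j}|\le Ce^{-\varepsilon j}|q_n-\tilde q_n|^{1/3}$ for all $q,\tilde q\in Q$.*

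*Proof.* Let $p\in Q$ satisfy (9). Its orbit spends at most $L+1+j/2$ of the times in $[n-j,n)$ in the corner. This is immediate if $p_{n-j}$ is outside the corner. Otherwise the current sojourn was charged at some time $n-j-k$ with $k\ge1$, and the count is at most $L+(j+k)/2-(k-1)$.

Pull back any $q_n\in\mathbb R^2$ by the extended branches along the itinerary of $p$. By (2),
$$|q_{n-j}-p_{n-j}|\le e^{L+1-3\varepsilon j}|q_n-p_n|.$$
This gives the diameter bound.

Condition (9) also gives $d(p_{n-j})>\varepsilon^3e^{-\varepsilon(L+j/2+1)}$ for $1\le j\le n$, and $\operatorname{dist}(p,\partial S)>\varepsilon^3e^{-\varepsilon(L+n/2+2)}$. If $|q_n-p_n|\le\varepsilon^3e^{-2L-3}$, it follows that $q_0\in S$ and that each $q_i$ with $i<n$ is on the same sides of the cuts as $p_i$. By forward induction $(q_i)$ is an orbit of $F$, so $q_n\in F^nQ$.

The logarithm of the Jacobian of $F^n$ varies on $Q$ by at most $C\sum_j\min(1,e^{L+1-3\varepsilon j})^\alpha\le C(L+1)$. Together with the ball, this gives (10).

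For the last claim, interpolate between the diameter bound and the estimate $|q_{n-j}-\tilde q_{n-j}|\le e^{3\varepsilon j}|q_n-\tilde q_n|$. ∎

### 3.4. Ergodicity 3: Covering the phase space

**Lemma 7.** *There is an open ball $O\subset S$ with the following properties.*

*(i) For each $\rho>0$ there is an integer $b$ such that every ball of radius $\rho$ in $S$ has a subset that lies in one $b$-cylinder and is mapped by $F^b$ onto $O$.*

*(ii) Some iterate of $O$ equals $S$.*

*Proof.* Let $U_0$ be an open ball in the interior of $S$. Let $U$ be the union of its forward images, deleting points on the cuts before each iteration. Then $U$ is open. We first show that $U$ meets the diagonal. Suppose it does not.

We use the coordinates $X=\kappa(x)$, $Y=\kappa(y)$. Here $F$ is a displacement of size $o(1)$, uniformly as $\varepsilon\to0$, followed by doubling modulo one. An *arc* is an injective continuous path with nondecreasing coordinates; it meets each cut at most once. Its *width* and *height* are its extents in $X$ and $Y$, and its *size* is the larger of the two. It is *flat* if the smaller is at most $1/200$ of the larger. All scales used below depend only on $z$.

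*Step 1: for fixed $a>0$ and small $\varepsilon$, $U$ contains no flat arc of size $a$.*

First consider an arc in $U$ with $X$-range $[0.1,0.9]$ and height at most $0.05$. If it is below the diagonal, then $Y<0.15$ on it. Its part to the right of the $x$-cut is mapped to an arc running from $X=0$, $Y>0$ to $X>0.7$, $Y<0.4$, which crosses the diagonal. If it is above the diagonal, use the left part in the same way. So no such arc exists.

Now take a flat arc, by symmetry of width $a$, and choose $k$ with $2\le2^ka<4$. At each time $j\le k+1$, its $Y$-values lie modulo one in an interval of length $0.04+o(1)$. Hence it can meet the $y$-cut at only one of the times $0,\dots,k$, since afterwards all these values are within $0.05$ of an integer.

Its $X$-range contains a dyadic interval of length $2^{-k}$. Restrict to this interval, shortened by $1\%$ at each end. The restricted arc meets no $x$-cut before time $k$. If it meets no $y$-cut either, its $k$-th image contains an arc of the excluded kind. Otherwise the $y$-cut occurs at a single point. Take a half of the dyadic interval whose interior avoids the $X$-coordinate of that point, shorten it by $2\%$ at each end, and use the $(k+1)$-th image.

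*Step 2: $U$ contains an arc of a size $a_0=a_0(z)\le1/20$.*

Take a curve in $U_0$. It suffices to find a descendant on which $u$ varies by more than $\delta/6$. If there were none, Lemma 2 would make $u(\gamma)^\alpha\Phi_s(\gamma)$ summable over all descendants. Convexity gives $|\gamma|\le C\Phi_s(\gamma)$ when $u(\gamma)\ge1/4$. By Borel–Cantelli, almost every point of the curve would eventually remain in $\{u<1/2\}$. By Lemma 1 this happens only for the countably many preimages of the origin.

*Step 3: an orbit in $U$ stays uniformly away from the cuts and from $\partial S$.*

Consider the strips on which $X$ or $Y$ is within $a_0/4000$ of a multiple of $1/8$. An arc of size $a_0$ in $U$ meets at most one strip of each direction. By Step 1 each intersection has size less than $a_0/10$. Removing them leaves a compact subarc of size at least $a_0/4$.

At times $0,1,2$ this subarc stays uniformly away from the cuts and from $\partial S$. Its third image has size at least $2a_0-o(1)$, so the construction can be repeated. The nested subarcs contain a point $p\in U$ with $d(p_n)\ge\rho_1$ and $\operatorname{dist}(p_n,\partial S)\ge\rho_1$ for all $n$, where $\rho_1=\rho_1(z)>0$.

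By (2), the inverse branches along this orbit contract uniformly. So for large $n$, $U$ contains the open ball of radius $\rho_1$ about $p_n$. This ball contains a horizontal arc of a size depending only on $z$, contrary to Step 1. Thus $U$ meets the diagonal.

*Step 4: conclusion.*

Let $P$ be the period-two point $X=Y=1/3$, which is repelling by (2). Let $O$ be a small ball about $P$, contracted into itself by the corresponding inverse branch of $F^2$.

On the diagonal $F$ acts as $f$, so each interval of the diagonal contains preimages of $P$ of all large orders. Their orbits avoid the cuts. Thus, at two consecutive times, a single branch maps an open subset of $U_0$ onto a neighbourhood of $P$. It follows that, for all large $b$, a branch of $F^b$ maps a subset of $U_0$ onto $O$. Finitely many choices of $U_0$ suffice for all balls of radius $\rho$, which proves (i).

Every point of $S$ has a preimage with $X,Y\in[\frac14-o(1),\frac34+o(1)]$. From there apply the inverse branches $00$ and $11$ alternately. The resulting points have $X,Y\in[0.1,0.9]$, so they belong to $S$. By (2) they converge uniformly to the orbit of $P$. This proves (ii). ∎

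### 3.5. Ergodicity 4: The invariant measure

**Lemma 8.** *Let $\varphi,\tilde\varphi:S\to[1,2]$ be Hölder. Let $p,\tilde p$ be random points with densities proportional to $\varphi\circ F^k$ and $\tilde\varphi\circ F^{\tilde k}$. For $N\ge40$, the laws of $p_{k+N}$ and $\tilde p_{\tilde k+N}$ differ in total variation by at most $CB(N/40)$, uniformly in $k,\tilde k\ge0$.*

*Proof.* Condition $p$ on a $0$-regular $n$-cylinder $Q$ with $n\ge k$. By Lemma 6, the density of $p_n$ has uniformly Hölder logarithm on $F^nQ$, and is therefore bounded below there. By Lemmas 6 and 7 there is a word of fixed length $b$ such that, on the event that the next symbols form this word, $p_{n+b}$ has density at least $c$ on all of $O$. The logarithm of this density is again uniformly Hölder.

Put $l=\lfloor\sqrt N\rfloor$, and let $\mathcal Q$ consist of the $\varepsilon l$-regular $l$-cylinders contained in $O$. By Lemmas 5 and 6, they have diameter at most $Ce^{-2\varepsilon l}$ and cover at least half of $O$ when $N$ is large.

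For $Q'\in\mathcal Q$, the conditional probability of seeing the above word followed by the word of $Q'$ is at least $c\,\mathrm{Leb}(Q')$. Given this event, the law of $p_{n+b}$ is within $Ce^{-cl}$ of the uniform law on $Q'$.

Now generate the two itineraries from their conditional laws, counting time from $k$ and $\tilde k$ respectively. When both current cylinders are $0$-regular and at least $b+l$ of the $N$ steps remain, make a *trial*: generate the next $b+l$ symbols jointly, so that with probability at least $c$ both follow their chosen words and then the same $Q'\in\mathcal Q$. After a failure, resume symbol by symbol.

After a success, sample the two points from their cylinders so that their iterates in $Q'$ coincide with probability $1-Ce^{-cl}$. If no success occurs, sample them from their cylinders at time $N$. Both marginal laws are correct.

By Lemma 5, outside an event of probability $CB(N/40)$, both cylinders are $0$-regular at no fewer than $3N/5$ of the times. In that case the absence of a success means that at least $c\sqrt N$ trials failed, which has probability at most $e^{-c\sqrt N}$. The exponential errors are smaller than $CB(N/40)$. ∎

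*Proof of part (a).* Taking $\varphi=\tilde\varphi=1$ shows that $\mathcal L^n1$ is Cauchy in $L^1$. Its limit $h$ is an invariant density. Let $\tilde k\to\infty$, with either $k=0$ or $k\to\infty$. By linearity, every Hölder $\varphi$ satisfies

$$\Big\|\mathcal L^N\varphi-h\!\int\!\varphi\Big\|_1+\Big\|\mathcal L^N(\varphi h)-h\!\int\!\varphi h\Big\|_1\le CB(N/40).\tag{11}$$

Hölder functions are dense in $L^1$, so convergence holds for all $\varphi\in L^1$. Uniqueness and exactness follow.

By Lemma 5, the $0$-regular $n$-cylinders have total measure at least $1/2$ for infinitely many $n$. For those $n$, the first paragraph of the preceding proof gives $\mathcal L^{n+b}1\ge c$ on $O$. Hence $h\ge c$ on $O$. Lemma 7(ii) and the bound on the Jacobian extend this to $S$. ∎

### 3.6. Phase-space density near the origin

We now justify the recursion described in the Introduction, in both directions.

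**Proposition 9.** *As $t\to\infty$, $\ H(t)\approx e^t\mu(I(e^{-t}))\approx\Pi(t)^{1-\beta}$. Consequently $B(N)\lessapprox\Pi(N)^{1-\beta}$.*

*Proof.* By (a), $e^t\mu(I(e^{-t}))\le H(t)$. We bound $H$ from above and $\mu(I(r))$ from below.

*Upper recursion.* Split the Lebesgue family at time $n$ according to whether the $n$-cylinder is $k$-regular. Each curve comes from a single cylinder, so this splits no curve.

By (10), the regular part has density at most $e^{Ck}$. Since $\mathcal L1\le5$, this remains true for $2k$ further steps, with a larger $C$. The other part has $Z_s\le C$ by Lemma 3, and mass at most $CB(k)$ by Lemma 5. Apply (6) and (8) to it. As $\mathrm{Leb}(I(r))\le5r^2$, we get for small $r$
$$\frac1k\sum_{j=k}^{2k-1}\mathrm{Leb}(p_{n+j}\in I(r))\le e^{Ck}r^2+CrB(k).$$

The left side tends to $\mu(I(r))$ as $n\to\infty$. Also $h\ge c$ implies $\mathcal L^n1\le Ch$ for all $n$. Take $r\le e^{-t}$ and $k=\lfloor ct\rfloor$, with $c$ so small that $e^{Ck}\le e^{t/2}$. For large $t$ we obtain

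$$H(t)\le Ct^{1-\beta}H(\tfrac12\log t)+Ct^{1/2-\beta}.\tag{12}$$

*Lower recursion.* Abbreviate the symbols $00$ and $11$ to $0$ and $1$. For $r\le1/2$, call a curve an *$r$-span* if $u$ runs along it from a value at most $r$ to a value at least $3/2$. Let $\lambda_\gamma$ be the measure $du$ along $\gamma$, and put $\mu_1=F_*(\mu|_{S_{11}})$. Define $M(r)$ as the supremum of the total weights of measures $\pi$ on $r$-spans such that $\int\lambda_\gamma\,d\pi\le\mu_1$. Then $M$ is nondecreasing, and

$$\mu(I(2r))\ge rM(r).\tag{13}$$

Call a curve a *$\rho$-chord* if $|x-y|\le\rho$ along it and its ends are within $\rho$ of $(0,0)$ and $(1,1)$. For $\rho<1/4$, its children with symbols $0$ and $1$ are $3\rho$-chords. Applying this to segments parallel to the diagonal and using $h\ge c$ shows that $M(r)>0$ for all $r$.

Let $k$ be large, and choose $r=ck^{-\beta}$ so that $\ell>2k$ on $\{u\le r\}$. Follow an $r$-span along the words
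$$W=0^n\,1\,w\,1,\qquad k\le n<2k,\quad w\in\{0,1\}^j,\quad0\le j\le\varepsilon k/4.$$
During the block $0^n$, the descendant has its left end in $S_{00}$ and extends beyond $S_{00}$. Indeed, after each step it ends at a point with $\max(x,y)=1$. By Lemma 1, its descendant along $0^n1$ is therefore a $Ce^{-\varepsilon k}$-chord. All later descendants along $W$ are $\rho$-chords with $\rho=\frac12e^{-\varepsilon k/2}$. The last is thus an $e^{-\varepsilon k/2}$-span.

One step expands $du$ by at most $f'(\max(\bar x,\bar y))$. A point following $0^n1$ has $\ell=n$, so Lemma 1 bounds the expansion in the block $0^n$ by $Ck^{\beta z}=Ck^{\beta+1}$.

Now count time from the beginning of $w=w_0\cdots w_{j-1}$. We have $\bar x_i=g_{w_i}(x_{i+1})$ and $|x_i-y_i|\le\rho$. Since $g_0,g_1$ are increasing and $1$-Lipschitz,
$$\max(\bar x_i,\bar y_i)\le g_{w_i}\circ\dots\circ g_{w_{j-1}}(1)+k\rho.$$
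As $f'$ is increasing and Hölder and $k(k\rho)^\alpha\to0$, the expansion in this block is at most $C/g_w'(1)$. So the part of $\lambda_\gamma$ following $W$ is mapped to at least $ck^{-\beta-1}g_w'(1)$ times $du$ on the new span.

None of the words $1W$ is a suffix of another, since each has exactly one run of at least $k$ zeros. They therefore describe disjoint sets of pasts. Writing $[W]$ for the cylinder of $W$, invariance of $\mu$ gives
$$\sum_WF_*^{|W|}\big(\mu_1|_{[W]}\big)\le\mu_1.$$
Sum over $w$ using (1), and then over the $k$ values of $n$ and the at least $\varepsilon k/4$ values of $j$. We obtain $M(e^{-\varepsilon k/2})\ge ck^{1-\beta}M(ck^{-\beta})$. Hence $G(t)=M(e^{-t})$ satisfies, for large $t$,

$$G(t)\ge ct^{1-\beta}G(C\log t).\tag{14}$$

*Iteration.* By (3), $\Pi(t)$ is comparable to $t\,\Pi(a\log t)$ for each fixed $a>0$. Put $\hat H=H\,\Pi^{\beta-1}$ and $\hat G=G\,\Pi^{\beta-1}$. Then (12) and (14) become
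$$\hat H(t)\le C\hat H(\tfrac12\log t)+C,\qquad\hat G(t)\ge c\,\hat G(C\log t).$$
For large $t$, two applications of $t\mapsto a\log t$ give less than $\log t$. So $O(\log^*t)$ applications lead into a fixed compact interval, on which $\hat H$ is bounded and $\hat G$ is bounded away from zero. Thus $\hat H\lessapprox1\lessapprox\hat G$, and (13) completes the proof. ∎

*Proof of part (b).* For $r<1/2$, orbits enter $\{u\le r\}$ exactly from $I(r)$. By invariance,
$$\mu\{u\le r\}=\sum_{k\ge1}\mu\{p\in I(r):u_1,\dots,u_k\le r\}.$$
By Lemma 1, this is at least $cr^{-\alpha}\mu(I(r/2))$ and at most
$$\sum_k\mu\big(I(\min\{r,(8\beta/k)^\beta\})\big)\le Cr^{1-\alpha}H(\log(1/r)).$$
Apply Proposition 9 with $r=1/n$, noting that $1-\alpha=2-z$. ∎

Taking $r=cn^{-\beta}$ and using Lemma 1 again, we find for each fixed small $r_0>0$

$$\mu\{u_0,\dots,u_n\le r_0\}\gtrapprox\Pi(n)^{1-\beta}.\tag{15}$$

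### 3.7. Mixing 1: Correlations and recurrence times

*Proof of part (d).* The upper bounds follow from (11) and Proposition 9.

For the lower bound, consider the strip $\{|x-y|\le10^{-n}\}$. Its mass under $\mathcal L^n1\le5^n$ is at most $2^{1-n}$. By Lemma 1 and invariance, its $\mu$-measure is at least $\mu\{\ell\ge Cn\}$, which is $\gtrapprox\Pi(n)^{1-\beta}$ by (15). ∎

Next we show that, for Hölder $\varphi$ and $a>0$,

$$\mu\Big\{\Big|\frac1n\sum_{i<n}\varphi\circ F^i-\int\varphi\,d\mu\Big|>a\Big\}\lessapprox\Pi(n)^{1-\beta}.\tag{16}$$

We use the inequality of Peligrad, Utev and Wu [19]. If $\Sigma_n$ are the partial sums of a centred stationary sequence in $L^\nu$, $\nu\ge2$, adapted to a stationary filtration $(\mathcal F_i)$, then

$$\|\Sigma_n\|_\nu\le C_\nu\sqrt n\Big(\|\Sigma_1\|_\nu+\sum_{j=1}^nj^{-3/2}\|\mathbb E(\Sigma_j\mid\mathcal F_0)\|_\nu\Big).$$

Assume $\int\varphi\,d\mu=0$ and apply this to the time-reversed stationary orbit. It is a Markov chain with transition operator $\mathcal P\varphi=\mathcal L(h\varphi)/h$, and its partial sums have the same law as the Birkhoff sums.

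By (11) and Proposition 9, $\|\mathcal P^i\varphi\|_{L^1(\mu)}\le C\Gamma(i)$, where $\Gamma(i)=\Pi(i)^{1-\beta}e^{C\log^*i}$. By (3), $\Gamma(i)\le(n/i)^{2\beta}\Gamma(n)$ for $i\le n$. Since $\varphi$ is bounded, the choice $\nu=8\beta$ gives $\|\mathcal P^i\varphi\|_\nu\le C(n/i)^{1/4}\Gamma(n)^{1/\nu}$. Hence $\|\Sigma_n\|_\nu\le Cn\,\Gamma(n)^{1/\nu}$, and Markov's inequality proves (16).

*Proof of part (c).* Put $A_n=\mu(\tau>n)$ and $a_n=\mu(R\cap\{\tau>n\})$. Applying (16) to a nonzero Lipschitz function $0\le\varphi\le1_R$ bounds $A_n$ from above, and (15) bounds it from below. Thus $A_n\approx\Pi(n)^{1-\beta}$.

Invariance gives $a_n=A_n-A_{n+1}$. Since $a_n$ is nonincreasing, for every integer $K\ge2$
$$a_{2n}\le\frac{A_n}n,\qquad a_n\ge\frac{A_n-A_{Kn}}{Kn}.$$
Take $K=\lceil e^{C\log^*n}\rceil$ with $C$ large. For large $n$ we have $\log^*(Kn)\le\log^*n+1$, so (3) gives $A_{Kn}\le A_n/2$. Therefore $a_n\approx n^{-1}\Pi(n)^{1-\beta}=n^{-\beta}\,\Pi(\log n)^{1-\beta}$. ∎

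### 3.8. Mixing 2: Finite-time Lyapunov exponents

*Proof of part (e).* The matrices $DF$ have positive entries, and $\lambda_\infty\ge\int\log f'(\min(\bar x,\bar y))\,d\mu>0$.

On $\{u\le r_0\}$ we have $\|DF\|\le1+zr_0^\alpha$, which is less than $e^{\tilde\lambda}$ for small $r_0$. So (15) gives the lower bound.

For the upper bound, let $|DF^n|$ be the sum of the entries of $DF^n$. By the slope condition of Section 3.2, each row sum is at least $\varepsilon|DF^n|/4$. Hence $\psi_n=\log(\varepsilon|DF^n|/4)$ is superadditive:
$$\psi_{n+k}\ge\psi_k+\psi_n\circ F^k.$$
Choose $k$ with $k^{-1}\int\psi_k\,d\mu>\tilde\lambda$. The function $\psi_k$ is bounded and almost everywhere continuous, so there is a Lipschitz $\varphi\le\psi_k/k$ with $\int\varphi\,d\mu>\tilde\lambda$. Splitting time into blocks of length $k$ and averaging over the $k$ offsets gives
$$\log\|DF^n\|\ge\sum_{i<n}\varphi\circ F^i-C.$$
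The upper bound now follows from (16). ∎

## 4. Conclusions

Two weakly coupled PM maps have a unique absolutely continuous invariant probability, and it is exact. Escape from a uniform ensemble has the doubled exponent $2/(z-1)$. The stationary statistics instead keep the exponents of the single map, multiplied by a power of the product of all iterated logarithms. The disagreement noted in [10] disappears asymptotically: by parts (c) and (e), the probability of a small finite-time Lyapunov exponent is $\approx nP_{rec}(n)$.

The proof also suggests, heuristically, why simulations show a different law. Synchronization near the origin proceeds at a rate of order $\varepsilon$, so the cascade needs a first laminar phase much longer than $1/\varepsilon$. Such phases are very rare at weak coupling, and the doubled exponent can plausibly dominate over a long intermediate range.

The threshold $\varepsilon_0(z)$ given by the proof is very small, and we do not claim that it includes the couplings simulated in [10]. It remains open to extend the theorem up to the synchronization threshold, to identify the factor $e^{O(\log^*n)}$, and to determine the phase-space filling rate.
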